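\documentclass[pra,twocolumn,amssymb]{revtex4}
\usepackage{amsmath}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\intra}{\mathrm{intra}}
\newcommand{\inter}{\mathrm{inter}}

\begin{document}

\title{Exact thresholds for the geometric origin of the sound-velocity peak
in spin-orbit coupled Fermi superfluids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The quantum metric of the helicity bands contributes to the sound velocity of a
spin-orbit coupled Fermi superfluid, and numerical calculations have suggested
that it is the only cause of the nonmonotonic evolution of this velocity in the
BCS-BEC crossover. Here we test this proposal analytically, within the same
zero-temperature Gaussian theory, by deriving an exact flow equation for the
conventional contribution. For a Weyl coupling of strength $\alpha$, we prove
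that the conventional contribution is monotonic if and only if
$\alpha \le 4^{-1/3} v_F$. The proposal holds from $v_F/2$ up to this threshold
and fails above it, where we find the conventional peak in closed form. We also
prove the sharp bound $25.33\%$ on the geometric share of the squared velocity.
For a Rashba coupling in three dimensions, with the Fermi level below the band
touching, the inequality is reversed: the proposal holds if and only if
$\alpha \ge [16/(9\pi)]^{1/3} v_F$. We obtain the exact monotonicity threshold
in two dimensions as well.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The quantum metric measures how fast a Bloch state changes with
momentum~\cite{provost80}. In a multiband superfluid it adds an interband, or
geometric, term to the phase stiffness, next to the conventional term that is
set by the band dispersions~\cite{peotta15, liang17}. Fermi gases with
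spin-orbit coupling (SOC) are a simple setting for this effect, because both
terms are present and the interaction can be tuned through the BCS-BEC
crossover.

The collective modes of these gases were first studied in
Refs.~\cite{shenoy12, he12, he13}. Iskin then identified the metric term in the
superfluid density, where it was found numerically to reach about a quarter of
the total~\cite{iskin18a}, in the pair mass~\cite{iskin18b}, and in the velocity
of the Goldstone mode~\cite{iskin19}. The main conclusion of
Ref.~\cite{iskin19}, drawn from numerical maps for the Weyl and Rashba SOCs, is
that the geometric term alone makes this velocity a nonmonotonic function of
the interaction. A peak in the sound velocity would then be evidence for
quantum geometry. Later work has extended the decomposition to
lattices~\cite{iskin20}, to pairing fluctuations~\cite{kalkan26b}, and to the
pair size and coherence length, whose numerical features follow the changes of
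Fermi-surface topology~\cite{kalkan26a}. To our knowledge, the conclusion
itself has been neither proved nor delimited.

Here we determine when it is true. We call the geometric term \emph{solely
responsible} if the total velocity is nonmonotonic at fixed density and SOC
while the conventional part is monotonic. Our tool is an exact flow equation,
which ties the slope of the conventional part to the logarithmic derivative of
the density of states. It shows that strong Weyl SOC produces a conventional
peak whose relative height grows without bound, so that the conclusion fails
there. For strong Rashba SOC in three dimensions it yields a proof of the
conclusion. Both thresholds are exact. We also prove a sharp form of the
numerical ``quarter'' for the Weyl gas, valid at all densities and
interactions.

In Sec.~\ref{sec:ce} we recall the Gaussian expressions for the velocity and
present the flow equation. In Sec.~\ref{sec:results} we apply it to the 3D
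Weyl, 3D Rashba and 2D Rashba gases. Section~\ref{sec:conc} contains our
conclusions, and the longer proofs are given in
Appendices~\ref{app:flow}--\ref{app:rashba}.

\section{Collective Excitations}
\label{sec:ce}

We consider spin-$1/2$ fermions at zero temperature, with the one-body
Hamiltonian $k^2/(2m) + \mathbf{d}_\mathbf{k}\cdot\boldsymbol{\sigma}$ and a
zero-range attraction $U$. The SOC field is
$\mathbf{d}_\mathbf{k} = \alpha\mathbf{k}$ for the 3D Weyl and 2D Rashba gases,
and $\alpha\mathbf{k}_\perp$ for the 3D Rashba gas. We set $\hbar = 2m = 1$,
take unit volume, and write $\lambda = m\alpha > 0$. The density is
$n = k_F^3/(3\pi^2)$ in 3D and $k_F^2/(2\pi)$ in 2D, and $v_F = k_F/m$, so that
$\alpha/v_F = \lambda/k_F$. With $\xi_{s\mathbf{k}} = k^2 + s d_\mathbf{k} - \mu$
for the helicities $s = \pm$ and
$E_{s\mathbf{k}} = (\xi_{s\mathbf{k}}^2 + \Delta^2)^{1/2}$, the saddle-point
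equations are
\begin{equation}
\frac{1}{U} = \sum_{s\mathbf{k}} \frac{1}{4E_{s\mathbf{k}}}, \qquad
n = \frac12 \sum_{s\mathbf{k}}
\left(1 - \frac{\xi_{s\mathbf{k}}}{E_{s\mathbf{k}}}\right).
\label{eqn:saddle}
\end{equation}
As usual, $U$ is traded for the scattering length $a_s$ in 3D and for the
two-body binding energy in 2D.

In the Gaussian theory, the Goldstone mode obeys
$\omega^2 = \sum_{ij} x_{ij} q_i q_j$ with $x = x^\intra + x^\inter$,
where~\cite{shenoy12, iskin19}
\begin{align}
x_{ij}^\intra &= \frac{\Delta^2}{2\chi} \sum_{s\mathbf{k}}
\frac{\partial_i\xi_{s\mathbf{k}}\,\partial_j\xi_{s\mathbf{k}}}{E_{s\mathbf{k}}^3},
\label{eqn:intra}\\
x_{ij}^\inter &= \frac{4\Delta^2}{\chi} \sum_\mathbf{k}
\frac{d_\mathbf{k}^2\, g_\mathbf{k}^{ij}}
{E_{+\mathbf{k}}E_{-\mathbf{k}}(E_{+\mathbf{k}} + E_{-\mathbf{k}})}.
\label{eqn:inter}
\end{align}
Here $g_\mathbf{k}^{ij} = \partial_i\widehat{\mathbf{d}}_\mathbf{k}\cdot
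\partial_j\widehat{\mathbf{d}}_\mathbf{k}/2$ is the quantum metric, and
$\chi = \partial n/\partial\mu = (\Delta^2 I_0^2 + I_1^2)/(2I_0)$ with
$I_j = \sum_{s\mathbf{k}} \xi_{s\mathbf{k}}^j/E_{s\mathbf{k}}^3$. These are the
expressions of Ref.~\cite{iskin19}, in whose notation
$\chi = 8\Delta^2(R + B^2/A)$; we have only carried out the helicity sum in
Eq.~(\ref{eqn:inter}). We write $\gamma = x^\inter/x^\intra$, meaning the
in-plane ratio for the 3D Rashba gas.

It is convenient to measure energies from the bottom of the lower band, as in
Ref.~\cite{he12}. Let $\nu = \mu + \lambda^2$, and let $\varepsilon = \xi + \nu$,
which equals $(k + s\lambda)^2$, or $(k_\perp + s\lambda)^2 + k_z^2$ for the 3D
Rashba gas. In all three systems $|\nabla\xi|^2 = 4\varepsilon$. We denote the
density of states of both bands together by $\rho(\varepsilon)$, and define
\begin{equation}
\langle F\rangle = \frac{1}{I_0}\int_0^\infty \frac{\rho F}{E^3}\,d\varepsilon,
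\qquad \zeta(\varepsilon) = \frac{d\ln\rho}{d\ln\varepsilon}.
\end{equation}
The following quantities are used throughout:
\begin{align}
w &= \langle\varepsilon\rangle, & \bar\xi &= w - \nu, &
\bar E^2 &= \bar\xi^2 + \Delta^2, \nonumber\\
r &= \sqrt{\nu^2 + \Delta^2}, & z &= r - \nu, & Y &= (r + \nu)/2, \nonumber\\
\delta &= w - r, & \bar\zeta &= \langle\zeta\rangle, &
\VV &= \langle\zeta\,(\varepsilon - w)\rangle.
\end{align}
Since $\chi = I_0\bar E^2/2$, $\Delta^2 = 2Yz$ and $\bar E^2 = \delta^2 + 2wz$,
the trace of the conventional contribution is
\begin{equation}
X \equiv \frac{\mathrm{tr}\,x^\intra}{4} = \frac{\Delta^2 w}{\bar E^2}
= \frac{Y}{1 + \delta^2/(2wz)}.
\label{eqn:X}
\end{equation}

We follow the crossover at fixed $n$ and $\alpha$, and let a prime denote
$d/d\ln\Delta$ along it. The number equation gives $\nu' = -\bar\xi$, and the gap
equation then gives $(1/U)' = -I_0\bar E^2/4 < 0$. Thus $\Delta$ increases
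strictly with the attraction and can serve as the crossover parameter. As
$\Delta \to 0$, $\nu$ tends to the noninteracting Fermi level $\nu_0$ and
$X \to \nu_0$. As $\Delta \to \infty$, $\lambda^2/r \to 0$ and the SOC scales out,
so that $x \to 0$ in 3D and $x \to v_F^2/2$ in 2D, as without
SOC~\cite{marini98}. We show in Appendix~\ref{app:flow} that
\begin{align}
r' &= r - \frac{\nu w}{r}, \qquad Y' = -\frac{\delta}{r}\,Y,
\label{eqn:Yflow}\\
\frac{X'}{X} &= -\frac{(w^2 - r^2)\,w'}{w\bar E^2},
\label{eqn:Xflow}\\
r^2 w' &= w^2\bar\xi - \bar\zeta\, w\bar E^2 - (w^2 - r^2)\VV
\label{eqn:wflow1}\\
&= \left(\tfrac12 - \bar\zeta\right) w\bar E^2
+ (w^2 - r^2)\left(\tfrac{w}{2} - \VV\right),
\label{eqn:wflow2}
\end{align}
and that
\begin{equation}
\delta = \langle\zeta h\rangle, \qquad h = \frac{E^2}{M}, \qquad
M = \frac{r + \varepsilon + E}{2}.
\label{eqn:delta}
\end{equation}
These identities are exact, and they have three consequences.

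(A) $X$ decreases strictly wherever $\delta > 0$, $\bar\zeta \le 1/2$ and
$\VV < w/2$. All three conditions hold in the entire crossover if
$0 \le \zeta \le 1/2$ and $\zeta$ is not identically zero. Indeed, $\delta > 0$ by
Eq.~(\ref{eqn:delta}), and $\VV \le (1/2 - \bar\zeta)w < w/2$.

(B) $X \le Y$, with equality exactly where $\delta = 0$. If $\delta$ changes sign
once, from negative to positive, then $Y$ peaks at that point. Hence $X$ has
its global maximum there, and this maximum exceeds $\nu_0$.

(C) At weak coupling, let $L = \ln(\nu_0/\Delta)$. Then
$I_0 \simeq 2\rho(\nu_0)/\Delta^2$ and $z \simeq \Delta^2/(2\nu_0)$, and
Eq.~(\ref{eqn:delta}) gives $\delta = \zeta(\nu_0)\Delta^2L/\nu_0 + O(\Delta^2)$.
At a jump of $\zeta$, the mean of its one-sided limits enters.
Equations~(\ref{eqn:X}) and~(\ref{eqn:Yflow}) then give
\begin{equation}
X = \nu_0 - \zeta(\nu_0)^2\,\Delta^2L^2/\nu_0 + O(\Delta^2L).
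\label{eqn:weak}
\end{equation}
For $\nu_0 < \lambda^2$, only the lower band crosses the Fermi level. The sum in
Eq.~(\ref{eqn:inter}) then diverges logarithmically as $\Delta \to 0$, so that
$\gamma$ is a positive multiple of $\Delta^2L$ to leading order.

\section{Analytical Results}
\label{sec:results}

\subsection{3D Fermi gas with Weyl SOC}

Here $x$ is isotropic, $x^\intra = 4X/3$, and
$\rho = (\varepsilon + \lambda^2)/(2\pi^2\sqrt\varepsilon)$. The Fermi level reaches
the band touching, $\nu_0 = \lambda^2$, at
\begin{equation}
\alpha_W = 4^{-1/3}v_F \approx 0.630\,v_F.
\end{equation}
We prove the following statements.

(i) For $\alpha \le \alpha_W$, $x^\intra$ decreases strictly in the entire
crossover.

(ii) For $\alpha > \alpha_W$, $x^\intra$ first dips below its BCS value. It then
reaches a global maximum above that value, and decreases strictly afterwards.
With the mass restored, the maximum lies exactly at
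\begin{equation}
\mu^2 + m\alpha^2\mu + \Delta^2 = 0, \qquad
x^\intra = \frac{\mu + m\alpha^2}{3m}.
\label{eqn:circle}
\end{equation}

(iii) The total $x$ is nonmonotonic for every $\alpha \ge v_F/2$.

(iv) At every density, SOC and interaction,
\begin{equation}
\frac{x^\inter}{x} < \frac{\gamma_*}{1 + \gamma_*} \approx 0.2533,
\qquad \gamma_* = 2 - 3t_*,
\label{eqn:bound}
\end{equation}
where $t_* \approx 0.5536$ solves $2t^3 + 3t = 2$. The constant cannot be lowered.

The geometric term is therefore solely responsible for
$v_F/2 \le \alpha \le \alpha_W$, and never for $\alpha > \alpha_W$.

The saddle-point integrals are elliptic, as noted in Ref.~\cite{he12}, and we
reduce them as was done without SOC in Ref.~\cite{marini98}. Let $\KK$ and $\EE$
be the complete elliptic integrals with parameter (squared modulus)
$\kappa = Y/r$, which runs from $1$ to $0$ in the crossover. Define
\begin{equation}
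P = \EE - (1 - \kappa)\KK, \qquad Q = 2\kappa\EE - P,
\end{equation}
together with $\sigma = P/Q$ and $l = \lambda^2/r$. Appendix~\ref{app:weyl} gives
\begin{align}
k_F^3 &= r^{3/2}(Q + 3lP), \label{eqn:number}\\
\frac{1}{a_s} &= \frac{2\sqrt r}{\pi}\left[2\EE - (1 + l)\KK\right],
\label{eqn:gap}\\
\delta &= r\,\frac{(1 - l)(1 - \sigma)}{l + \sigma}, \label{eqn:deltaW}\\
\frac{\VV}{w} &= \frac{l(1 - \sigma^2)}{(l + \sigma)(1 + l\sigma)},
\label{eqn:VW}\\
\gamma &= \frac{\kappa(1 - \kappa)\,\mathcal N(l)}{Q + lP}, \label{eqn:gamma}
\end{align}
where
\begin{equation}
\mathcal N(l) = \int_0^{\pi/2}
\frac{2l\sin^2\theta\,d\theta}
{[1 - (\kappa - l)\sin^2\theta]\sqrt{1 - \kappa\sin^2\theta}}.
\label{eqn:N}
\end{equation}
Together with Eq.~(\ref{eqn:X}), these give both contributions in closed form.

To prove (i) and (ii), note that $Q - P = 2(1 - \kappa)(\KK - \EE) > 0$ and
$d(3P - Q)/d\kappa = 3(\KK - \EE) > 0$, with $P = Q = 0$ at $\kappa = 0$. Hence
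$1/3 < \sigma < 1$, and $\delta$ has the sign of $r - \lambda^2$. Since
$(l + \sigma)(1 + l\sigma) \ge l(1 + \sigma)^2$, we also have
$\VV/w \le (1 - \sigma)/(1 + \sigma) < 1/2$. Finally, $\zeta < 1/2$. By (A), $X$
decreases strictly outside the circle $r = \lambda^2$ of the $(\nu, \Delta)$ plane.

Next, $d(Q + 3P)/d\kappa = 3\EE$, and $Q + 3P = 4$ at $\kappa = 1$. By
Eq.~(\ref{eqn:number}), every point with $r \le \lambda^2$ and $\Delta > 0$ has
$k_F^3 < 4\lambda^3$. For $\alpha \le \alpha_W$ the crossover thus stays outside the
circle, which proves (i). For $\alpha > \alpha_W$ it starts inside and ends
outside. It crosses exactly once, because $r' = z > 0$ on the circle. By (B),
the crossing is the global maximum, and $X = Y$ there. This is
Eq.~(\ref{eqn:circle}). The dip follows from Eq.~(\ref{eqn:weak}) with
$\zeta(\nu_0) < 0$, and by (C) it is present in the total $x$ too.

Setting $l = 1$ gives the peak explicitly:
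\begin{align}
(v_F/\alpha)^3 &= 2\left[(1 + \kappa)\EE - (1 - \kappa)\KK\right], \nonumber\\
\frac{1}{m\alpha a_s} &= -\frac4\pi(\KK - \EE), \qquad
x^\intra = \frac{\kappa\alpha^2}{3}.
\label{eqn:peak}
\end{align}
It always lies on the BCS side, and it approaches unitarity as $\alpha$ grows.
At $\alpha = v_F$, for instance, $x^\intra/v_F^2$ rises from its BCS value $0.035$
to $0.073$ at $1/(k_Fa_s) \approx -0.24$. For $\alpha \gg v_F$ we have
$\kappa \simeq 2(v_F/\alpha)^3/(3\pi)$ and $\sqrt{\nu_0} \simeq k_F^3/(3\lambda^2)$.
The ratio of the peak to the BCS value then grows as
$(6/\pi)(\alpha/v_F)^3$, whereas by (iv) the geometric term multiplies
$x^\intra$ by less than $1.34$. The cause is the divergence
$\rho \propto \varepsilon^{-1/2}$ on the sphere of band minima, which makes
$\delta$ negative.

Statement (iii) follows from (ii) for $\alpha > \alpha_W$, since $x > x^\intra$ and
$x$ vanishes in the BEC limit. The remaining interval and statement (iv) are
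proved in Appendix~\ref{app:weyl}.

\subsection{3D Fermi gas with Rashba SOC}

With $e = \varepsilon - \lambda^2$, the density of states is $\lambda/(4\pi)$ for
$e \le 0$, and
\begin{equation}
\rho = \frac{1}{2\pi^2}
\left[\sqrt e + \lambda\arcsin\frac{\lambda}{\sqrt\varepsilon}\right]
\end{equation}
for $e > 0$. The Fermi level lies below the band touching when $\alpha$ exceeds
$\alpha_R = [4/(3\pi)]^{1/3}v_F \approx 0.752\,v_F$. A second threshold is
\begin{equation}
\alpha_R^* = \left(\frac{16}{9\pi}\right)^{1/3}v_F \approx 0.827\,v_F.
\end{equation}
We prove the following statements.

(i) For every $\alpha$, both $x_{zz}$ and $x_{zz} + 2x_\perp^\intra$ decrease
strictly in the entire crossover.

(ii) For every $\alpha > \alpha_R$, the total $x_\perp$ is nonmonotonic.

(iii) For $\alpha > \alpha_R$, $x_\perp^\intra$ is monotonic if and only if
$\alpha \ge \alpha_R^*$, in which case it decreases strictly.

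Above $\alpha_R$, the geometric term is therefore solely responsible exactly
when $\alpha \ge \alpha_R^*$.

Differentiating $\rho$ gives $2\zeta\rho = \sqrt e/(2\pi^2)$ for $e > 0$, which is
the density of states without SOC. It follows that $\zeta$ is nondecreasing and
$0 \le \zeta < 1/2$. Thus $\VV > 0$, and $X$ decreases strictly by (A).

Let $n_0$ be the density without SOC at the same $\mu$ and $\Delta$. Integrating
by parts, with $\partial_\xi(\xi/E) = \Delta^2/E^3$, gives $\chi x_{zz} = 2n$ and
$\Delta^2I_0w = 2n + n_0$. There is no geometric term along $z$. Hence
\begin{equation}
x_{zz} = \frac{4nX}{2n + n_0}, \qquad
x_\perp^\intra = \frac{2(n + n_0)X}{2n + n_0}.
\end{equation}
Direct differentiation gives $n_0' = \Delta^2I_0\VV > 0$, which proves (i). It
also gives
\begin{equation}
w\,(\ln x_\perp^\intra)' = \frac{n}{n + n_0}\VV - b\,w', \quad
b = \frac{w^2 - r^2}{\bar E^2}.
\label{eqn:perp}
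\end{equation}

Now let $\alpha > \alpha_R$, so that $\nu_0/\lambda^2 = (\alpha_R/\alpha)^3 < 1$, and
put $S = (1 - \nu/\lambda^2)^{1/2}$. As $\Delta \to 0$, the quantities $\delta$,
$\bar\zeta$, $\VV$ and $n_0$ are all $O(\Delta^2)$. Therefore
$bw' \simeq \delta(1 + \delta/z)$. The integrals in Appendix~\ref{app:rashba} give
$\delta/z \to 1 - S$ and $\VV/\delta \to (1 + S)/(2S)$, so that
\begin{equation}
(\ln x_\perp^\intra)' \simeq \frac{\delta}{\nu_0}\,\frac{(1 - S)(1 - 2S)}{2S}.
\label{eqn:slope}
\end{equation}
The conventional term thus changes by $O(\Delta^2)$, and by (C) the geometric
term overtakes it. The total first rises and eventually vanishes, which proves
(ii). For $\alpha < \alpha_R^*$ the limiting value of $S$ is below $1/2$, so
$x_\perp^\intra$ itself first rises. For $\alpha \ge \alpha_R^*$,
Eq.~(\ref{eqn:Yflow}) gives $Y < \nu_0 \le 3\lambda^2/4$ throughout the crossover.
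We show in Appendix~\ref{app:rashba} that this implies $bw' \ge \VV$. The
right-hand side of Eq.~(\ref{eqn:perp}) is then negative, which completes (iii).

\subsection{2D Fermi gas with Rashba SOC}

Here $x^\intra = 2X$ and $\rho = \max(1, \lambda/\sqrt\varepsilon)/(2\pi)$. We prove
that $x^\intra$ is monotonic if and only if
\begin{equation}
\frac{\alpha}{v_F} \le \frac{\tau_*}{\sqrt{1 + \tau_*^2}} \approx 0.640,
\qquad \tau_*\,\mathrm{artanh}\,\tau_* = 1,
\label{eqn:2D}
\end{equation}
in which case it increases strictly. Otherwise it dips below its BCS value
before rising to $v_F^2/2$. For $\alpha > v_F/\sqrt2$, the total $x$ has such a
dip too.

The exponent $\zeta$ equals $-1/2$ below $\lambda^2$ and $0$ above it. Hence
$\delta < 0$, $\bar\zeta < 0$ and $\VV > 0$. By Eqs.~(\ref{eqn:Xflow})
and~(\ref{eqn:wflow1}), $X'$ has the sign of $w'$, and $r^2w' > w^2\bar\xi$. Since
$\bar\xi' = w' + \bar\xi$, once $\bar\xi$ is positive it stays positive, and $X$
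increases strictly from then on.

For $\alpha < v_F/\sqrt2$ we have $k_F^2 = \nu_0 + \lambda^2$ and
$\tau = \lambda/\sqrt{\nu_0} < 1$. As $\Delta \to 0$, $M \to \nu_0$ on the support
of $\zeta$, and Eq.~(\ref{eqn:delta}) gives
\begin{equation}
\frac{\bar\xi}{z} = 1 + \frac{\delta}{z} \to 1 - \tau\,\mathrm{artanh}\,\tau,
\qquad w' = \bar\xi + O(\Delta^4).
\end{equation}
Thus $X$ increases throughout if $\tau < \tau_*$, and first decreases if
$\tau > \tau_*$. At $\tau = \tau_*$, continuity in $n$ gives $\bar\xi \ge 0$, and so
again $w' > 0$. For $\alpha \ge v_F/\sqrt2$ the initial decrease follows from
Eq.~(\ref{eqn:weak}). By (C), it dominates the geometric term when
$\alpha > v_F/\sqrt2$. Because the BCS value $2\nu_0$ is always below $v_F^2/2$,
an initial decrease implies a dip.

\section{Conclusions}
\label{sec:conc}

We have derived an exact flow equation for the conventional part of the
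Goldstone velocity, and used it to decide when a nonmonotonic velocity must be
attributed to the quantum metric. The proposal of Ref.~\cite{iskin19} is a
theorem for the Weyl gas with $1/2 \le \alpha/v_F \le 4^{-1/3}$, and for the 3D
Rashba gas with $\alpha \ge \alpha_R^*$. It is false for the Weyl gas at every
stronger SOC, and for the 3D Rashba gas with $\alpha_R < \alpha < \alpha_R^*$.
Since the conventional part has a dip of its own, it also fails for the 2D gas
beyond the threshold in Eq.~(\ref{eqn:2D}). Within this theory, the 3D Rashba
gas at strong SOC is thus the natural system in which to read a peak as a
geometric effect.

All of our statements concern Gaussian fluctuations about the mean-field saddle
point, and we make no claim about corrections beyond it. We have not located
the lower edge of the Weyl window, which is at most $v_F/2$, and we have not
classified the in-plane Rashba velocity for $\alpha \le \alpha_R$. The sharp
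bound in Eq.~(\ref{eqn:bound}) is proved for the Weyl SOC only. Since $\chi$
cancels from it, it applies to the phase stiffness as well.

\appendix

\section{Flow Equations}
\label{app:flow}

We assume that $\rho$ is continuous and piecewise smooth for $\varepsilon > 0$,
with $\rho = O(\varepsilon^{-1/2})$ at the origin, $\rho = O(\varepsilon^{1/2})$ at
infinity, and $\zeta$ bounded. All boundary terms below then vanish.

Equation~(\ref{eqn:Yflow}) follows from $\nu' = -\bar\xi$ and
$\Delta' = \Delta$. We also have $(\bar E^2)' = 2\bar E^2 + 2\bar\xi w'$ and
\begin{equation}
2w\bar\xi = \bar E^2 + w^2 - r^2.
\label{eqn:aux}
\end{equation}
Taking the logarithmic derivative of $X = \Delta^2w/\bar E^2$ gives
Eq.~(\ref{eqn:Xflow}). Equation~(\ref{eqn:delta}) follows by integrating
$\delta = \langle\varepsilon - r\rangle$ by parts with
\begin{equation}
\frac{\varepsilon}{EM} = \frac{r + \varepsilon - E}{2YE}, \qquad
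\frac{\partial}{\partial\varepsilon}\frac{\varepsilon}{EM}
= \frac{r - \varepsilon}{E^3}.
\end{equation}

To obtain $w'$, we use $(E^2)' = 2(\Delta^2 + \bar\xi\xi)$, which gives
\begin{equation}
w' = -3\left\langle(\varepsilon - w)(\Delta^2 + \bar\xi\xi)/E^2\right\rangle.
\end{equation}
Let $a_1 = w^2 - r^2$, $a_0 = w(r^2 - \nu w)$ and
$\varphi = a_1\varepsilon + 2a_0 = w\bar E^2 + a_1(\varepsilon - w)$. Comparing powers
of $\varepsilon$ verifies that
\begin{equation}
r^2(\varepsilon - w)(\Delta^2 + \bar\xi\xi)
= \varepsilon\xi\varphi - E^2(a_1\varepsilon + a_0).
\end{equation}
Integrating $\partial_\varepsilon(\rho\,\varepsilon\varphi/E^3)$ over $\varepsilon$ gives
$3\langle\varepsilon\xi\varphi/E^2\rangle = \langle(1 + \zeta)\varphi\rangle + a_1w$.
Therefore
\begin{align}
r^2w' &= 3(a_1w + a_0) - \langle(1 + \zeta)\varphi\rangle - a_1w \nonumber\\
&= a_1w + a_0 - \langle\zeta\varphi\rangle.
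\end{align}
Since $a_1w + a_0 = w^2\bar\xi$ and
$\langle\zeta\varphi\rangle = \bar\zeta w\bar E^2 + a_1\VV$, this is
Eq.~(\ref{eqn:wflow1}). Equation~(\ref{eqn:aux}) turns it into
Eq.~(\ref{eqn:wflow2}).

\section{Weyl SOC}
\label{app:weyl}

\emph{Closed forms.} With $\varepsilon = p^2$, let
$T_j = \int_{-\infty}^\infty p^{2j}dp/E^3$. The substitution
$p = \sqrt r\tan(\theta/2)$ gives $E = (p^2 + r)(1 - \kappa\sin^2\theta)^{1/2}$, and
hence
\begin{equation}
\Delta^2T_0 = \frac{2Q}{\sqrt r}, \quad \Delta^2T_1 = 2P\sqrt r, \quad
T_2 = r^2T_0.
\end{equation}
The averages we need are
\begin{align}
2\pi^2I_0\,\{1, w\} &= \{T_1 + \lambda^2T_0,\ T_2 + \lambda^2T_1\}, \nonumber\\
4\pi^2I_0\,\{\bar\zeta, \langle\zeta\varepsilon\rangle\}
&= \{T_1 - \lambda^2T_0,\ T_2 - \lambda^2T_1\},
\end{align}
and these give Eqs.~(\ref{eqn:deltaW}) and~(\ref{eqn:VW}). The number equation,
integrated by parts, reads $2\pi^2n = \Delta^2(T_2/3 + \lambda^2T_1)$, which is
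Eq.~(\ref{eqn:number}). The gap equation reads
$\pi/a_s = \int[1 - (p^2 + \lambda^2)/E]\,dp$. With $\int dp/E = 2\KK/\sqrt r$ and
$\int(1 - p^2/E)\,dp = 2\sqrt r(2\EE - \KK)$, it gives Eq.~(\ref{eqn:gap}).

For the geometric term, $d_\mathbf{k}^2\,\mathrm{tr}\,g_\mathbf{k} = 4\lambda^2$. Let
$f(p) = [(p^2 - \nu)^2 + \Delta^2 + \omega^2]^{-1}$. We use
\begin{equation}
\frac{1}{E_+E_-(E_+ + E_-)}
= \frac2\pi\int_0^\infty f(k + \lambda)f(k - \lambda)\,d\omega
\end{equation}
and its special case $E_+ = E_-$. With $\tilde r = (r^2 + \omega^2)^{1/2}$ and
$y = (\tilde r - \nu)/2$, the poles of $f$ are at
$\pm\sqrt{\tilde r - y} \pm i\sqrt y$. Summing residues gives
\begin{equation}
\int_{-\infty}^\infty k^2f(k + \lambda)f(k - \lambda)\,dk
= \frac{\pi}{16\tilde r\sqrt y\,(y + \lambda^2)}.
\end{equation}
Setting $\lambda = 0$ gives $\int p^2f^2dp$, and the substitution
$p \to \tilde r/p$ gives $\int p^4f^2dp = \tilde r\int p^2f^2dp$. Finally,
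$d\omega/\tilde r = dy/\mathcal R$, where $\mathcal R^2 = (y - y_0)(y + Y)$ and
$y_0 = z/2$. Up to the common factor $\Delta^2/(4\pi^2\chi)$, the traces of
$x^\inter$ and $x^\intra$ are then, respectively,
\begin{align}
\mathcal A &= \int_{y_0}^\infty
\frac{2\lambda^2}{\sqrt y\,(y + \lambda^2)}\frac{dy}{\mathcal R}, \\
\mathcal B &= \int_{y_0}^\infty
\frac{2y + \nu + \lambda^2}{y^{3/2}}\frac{dy}{\mathcal R}.
\end{align}
The substitution $y + Y = r/\sin^2\theta$ gives
$\mathcal A = 2\mathcal N/\sqrt r$. Together with
$\mathcal B = 4(T_2 + \lambda^2T_1)$, this is Eq.~(\ref{eqn:gamma}).

\emph{Proof of (iv).} The idea is to write $\mathcal A$ as a positive mixture of
two-body values. In the dilute limit $Y = 0$ and $y_0 = -\nu = c$, and the two
integrals become
\begin{equation}
\mathcal A_2(c) = \frac{2\pi(1 - t)}{\sqrt c}, \qquad
\mathcal B_2(c) = \frac{\pi(3c + \lambda^2)}{2c^{3/2}},
\end{equation}
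where $t^2 = c/(c + \lambda^2)$. Their ratio is $4t^2(1 - t)/(1 + 2t^2)$, in
agreement with the two-body masses of Ref.~\cite{iskin18b}. Its maximum over
$0 < t < 1$ is $\gamma_*$, attained at $t_*$.

At finite density, let $\phi(y) = [y/(y + Y)]^{1/2}$. Abel's inversion formula
gives
\begin{equation}
\frac{1}{\mathcal R} = \frac{\phi(y)}{\sqrt{y(y - y_0)}}
= \int_{[y_0, y)}\frac{d\Pi(c)}{\sqrt{y(y - c)}},
\end{equation}
where $\Pi(c) = 0$ for $c < y_0$, and otherwise
\begin{equation}
\Pi(c) = \frac2\pi\int_0^{\pi/2}
\phi\left(y_0 + (c - y_0)\sin^2\theta\right)d\theta.
\end{equation}
Since $\phi$ is positive and increasing, $d\Pi$ is a positive measure.
Exchanging the integrations gives $\mathcal A = \int\mathcal A_2\,d\Pi$. Because
$\nu = Y - y_0 > -c$ on the support of $d\Pi$, it also gives
$\mathcal B > \int\mathcal B_2\,d\Pi$. Hence $\gamma < \gamma_*$. The bound is
approached as $n \to 0$ with $t = t_*$.

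\emph{Proof of (iii) for $v_F/2 \le \alpha \le \alpha_W$.} We show that $x$ exceeds
its BCS value when the crossover passes $\kappa = 0.99$. The tabulated values
$\KK = 3.69564$ and $\EE = 1.01599$~\cite{abramowitz} give $P = 0.97904$,
$Q = 1.03263$ and $\sigma = 0.94810$. We set $r = 1$. Then
$(v_F/\alpha)^3 = (Q + 3lP)/l^{3/2}$ decreases with $l$ and exceeds $8$ at
$l = 0.43$. Hence $0.43 < l < 1$.

The Fermi level solves $\nu_0^{3/2} + 3l\nu_0^{1/2} = Q + 3lP$, which gives
$\nu_0 < 1.003$ for these $l$. Equation~(\ref{eqn:deltaW}) gives
$0 < \delta < 0.02147$. With $z = 0.02$ and $w > 1$, Eq.~(\ref{eqn:X}) gives
$X > 0.9787$.

The function $\mathcal N(l)$ is increasing and concave, so the inequality
$\gamma > 0.026$ needs to be checked only at the two end points. At $l = 1$,
$\mathcal N \ge \mathcal N(\kappa) = 2(\KK - \EE) > 5.35$. At $l = 0.43$, Jensen's
inequality in $\sin^2\theta$ gives
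\begin{equation}
\mathcal N \ge \frac{2l\,\KK(\KK - \EE)}{\kappa\EE + l(\KK - \EE)} > 3.94.
\end{equation}
Both values imply $\gamma > 0.026$. Thus $X(1 + \gamma) > 1.004 > \nu_0$.

\section{Rashba SOC}
\label{app:rashba}

We set $\lambda = 1$ and prove that $bw' \ge \VV$ whenever $Y \le 3/4$. Recall that
$\delta > 0$, $0 < \bar\zeta < 1/2$ and $0 < \VV < w/2$. With $u = r/w < 1$,
Eq.~(\ref{eqn:wflow2}) gives
\begin{equation}
bw' = \delta\,\frac{1 + u}{2u^2}
\left[1 - 2\bar\zeta + b\left(1 - \frac{2\VV}{w}\right)\right].
\end{equation}
The bracket increases with $b$. It therefore suffices to find one
$b_* \in [0, b]$ with
\begin{equation}
\delta(1 + b_* - 2\bar\zeta) \ge \Theta\VV,
\label{eqn:goal}
\end{equation}
where $\Theta = 2u^2/(1 + u) + 2b_*(1 - u)$. This factor obeys
\begin{equation}
1 - \Theta \ge (1 - u)(1 + u/2 - 2b_*).
\label{eqn:Theta}
\end{equation}

\emph{The case $\nu \le 0$.} Since $E \le r + \varepsilon$, we have
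\begin{equation}
h \ge \frac{E^2}{r + \varepsilon}
= r + \varepsilon - 4Y + \frac{4rY}{r + \varepsilon}.
\end{equation}
This lower bound is convex, and it increases for $\varepsilon \ge r$. The mean
$\langle\zeta\varepsilon\rangle/\bar\zeta$ exceeds $w > r$. Jensen's inequality thus
gives $\delta \ge \bar\zeta\bar E^2/(w + r)$, that is, $b \ge \bar\zeta$. We choose
$b_* = \bar\zeta$, for which $\Theta \le 1$. For $\nu \le 0$ the same lower bound
exceeds $\varepsilon - r$, so that $\delta \ge \VV + \bar\zeta\delta$. This proves
Eq.~(\ref{eqn:goal}).

\emph{The case $\nu > 0$: preliminary bounds.} Let $S^2 = 1 - \nu$ and
$\eta = \delta/z$. The condition $Y = \nu + z/2 \le 3/4$ implies
\begin{equation}
4S^2 \ge 1 + 2z, \quad z < r \le \tfrac32, \quad \Delta^2 \le \tfrac32z.
\label{eqn:domain}
\end{equation}
We normalize $\rho(0) = 1$. For $e > 0$ we then have $\zeta\rho = \sqrt e/\pi$,
$d\rho = \sqrt e\,de/(\pi\varepsilon)$, $\xi = e + S^2$, $E \ge \xi$ and
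$M \ge \varepsilon \ge 1$. The integrals $J_j = \int d\rho/\xi^j$ are
\begin{align}
J_1 &= \frac{1}{1 + S}, \qquad
\frac{J_2}{J_1} = \frac{1}{2S(1 + S)} \le \frac23, \nonumber\\
\frac{J_3}{J_1} &= \frac{1 + 3S}{8S^3(1 + S)^2} \le \frac{10}{9},
\end{align}
where the inequalities use $S \ge 1/2$. We also need
$\int\zeta\rho\,de/\xi^2 = 1/(2S)$ and $\int\zeta\rho\,de/\xi^3 = 1/(8S^3)$.
Integration by parts gives $I_0 = 1/(rz) + \mathcal C$, and so
\begin{equation}
\eta = \frac{r\mathcal D}{1 + rz\,\mathcal C},
\end{equation}
where $\mathcal D = \int\varepsilon\,d\rho/(EM)$ and
$\mathcal C = \int d\rho/[E(E + \xi)]$. As $\Delta \to 0$, for any $0 < S < 1$, we
have $\mathcal D \to J_1$ and $I_0\VV \to 1/(2S)$. These are the limits used in
Eq.~(\ref{eqn:slope}).

In the domain~(\ref{eqn:domain}) we claim that
\begin{equation}
\bar\zeta \le \frac38, \qquad \frac{1 - S}{2S} \le \eta \le 1.
\label{eqn:claims}
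\end{equation}
The first bound follows from $\bar\zeta \le rz/(8S^3)$ and
$z \le 2S^2 - 1/2 \le 2S^3$. The last follows from $\eta \le rJ_1$. For the lower
bound on $\eta$, the inequality $E \le \xi + \Delta^2/(2\xi)$ gives
\begin{equation}
\frac{EM}{\xi\varepsilon} \le 1 + \frac{z}{2\xi} + \frac{\Delta^2(3 + z)}{4\xi^2}.
\end{equation}
Jensen's inequality for the probability measure $d\rho/(\xi J_1)$ then yields
$J_1/\mathcal D \le 1 + 19z/12 + 5z^2/12$. Moreover,
$rz\,\mathcal C \le rzJ_2/2 \le z/3$. Comparing coefficients,
\begin{equation}
\left(1 + \tfrac{19}{12}z + \tfrac{5}{12}z^2\right)\left(1 + \tfrac z3\right)
\le \left(1 + \tfrac23z\right)^3.
\end{equation}
On the other hand, $2S \ge \sqrt{1 + 2z} \ge 1 + 2z/3$, and
$r/\nu \ge (3 + 2z)/(3 - 2z) \ge (1 + 2z/3)^2$. Hence
$\eta \ge \nu J_1/(2S) = (1 - S)/(2S)$, as claimed.

\emph{The case $\nu > 0$: conclusion.} We have
$b = \eta(w + r)/(\eta\delta + 2w)$. Let $b_* \le b$ be this expression with $\eta$
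replaced by $\eta_* = \min(\eta, 1/2)$. Then $b_* \le (1 + u)/4$, so that
$1 - \Theta \ge (1 - u)/2$ by Eq.~(\ref{eqn:Theta}). Also
\begin{equation}
\eta_* - b_* \le \eta_*(1 + \eta_*)\frac{1 - u}{2}
\le (1 + \eta_* - 2\bar\zeta)\frac{1 - u}{2},
\end{equation}
where the last step uses $\bar\zeta \le 3/8$. It follows that
$1 + b_* - 2\bar\zeta \ge \Theta(1 + \eta_* - 2\bar\zeta)$.
Equation~(\ref{eqn:goal}) is therefore implied by
\begin{equation}
(1 + \eta_*)\,\delta \ge \VV + 2\bar\zeta\delta
= \langle\zeta\,[\xi - (1 - \eta)z]\rangle.
\label{eqn:goal2}
\end{equation}

To prove this, note that $h$ increases with $E$, so that
$h \ge \xi^2/(\varepsilon + z/2)$. This gives the two bounds
\begin{equation}
h \ge \left(\xi - \frac z2\right)_+\left(1 - \frac\nu\varepsilon\right), \qquad
h \ge \xi\left(1 - \frac Y\varepsilon\right),
\label{eqn:hbounds}
\end{equation}
where $(\cdot)_+$ is the positive part. Consider the weights
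$\sqrt e\,(\xi - z/2)_+/E^3$ and $\sqrt e\,\xi/E^3$. Each equals $\sqrt e/\xi^2$
times a nondecreasing function of $e$. By Chebyshev's integral inequality, the
mean of $1/\varepsilon$ under either weight is at most its mean under
$\sqrt e/\xi^2$, which is $2SJ_2 = (1 + S)^{-2}$.

If $\eta \le 1/2$, the first bound in Eq.~(\ref{eqn:hbounds}) gives
\begin{equation}
\delta \ge \frac{2S}{1 + S}\left\langle\zeta\,(\xi - z/2)_+\right\rangle.
\end{equation}
Equation~(\ref{eqn:goal2}) follows, since $1 + \eta \ge (1 + S)/(2S)$ by
Eq.~(\ref{eqn:claims}). If $1/2 < \eta \le 1$, the second bound gives
$\delta \ge [1 - Y/(1 + S)^2]\langle\zeta\xi\rangle \ge \frac23\langle\zeta\xi\rangle$,
and Eq.~(\ref{eqn:goal2}) follows again. This completes the proof.

\end{document}
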